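# The wreath product of Hamilton decomposable digraphs: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach, Bermond and Sotteau conjectured that the wreath (lexicographic) product of two Hamilton decomposable digraphs is Hamilton decomposable. We settle all the cases left open by Ng and by Lacaze-Masmonteil. The conjecture holds apart from two known infinite families and three sporadic pairs. One of the sporadic pairs gives a new counterexample, on eight vertices. No computer calculation is used.

## 1. Introduction

Digraphs are finite and have no loops or repeated arcs. Paths and cycles are directed. A digraph is *decomposable* if its arcs can be partitioned into one or more Hamilton cycles; arcless digraphs are thus excluded. We write $\vec C_n$ for the directed $n$-cycle, $C_n^*$ for its union with its reverse, $K_m^*$ for the complete symmetric digraph, and $\overline K_m$ for the arcless digraph.

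The *wreath product* $G\wr H$ has vertex set $V(G)\times V(H)$. It has an arc $(x,i)\to(y,j)$ if $xy$ is an arc of $G$, or if $x=y$ and $ij$ is an arc of $H$. Baranyai and Szász [2] proved that this product preserves Hamilton decomposability of undirected graphs. The directed analogue was conjectured in [1].

Throughout, $G$ has order $n$ and is decomposed into $d$ Hamilton cycles, and $H$ has order $m$ and is decomposed into $c$ Hamilton cycles. The best previous results are as follows.

**Theorem A** (Ng [7]). *Let $n$ be odd. If $m\ge3$, then $G\wr H$ is decomposable. The digraph $\vec C_n\wr K_2^*$ is not decomposable.*

**Theorem B** (Lacaze-Masmonteil [5]). *Let $n$ be even. Then $G\wr K_m^*$ is decomposable if $m\ge3$ and $(n,m)\ne(2,3)$. Also $G\wr\vec C_m$ is decomposable for $m\ge4$, except possibly when $n=2$ and $m\ge6$ is even. Neither $\vec C_n\wr K_2^*$ nor $\vec C_n\wr\vec C_3$ is decomposable.*

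**Theorem C** (Lacaze-Masmonteil [6]). *If $n$ is even and $2\le c\le m-2$, then $G\wr H$ is decomposable, except possibly when $G=\vec C_n$, $m$ is even and $c$ is odd.*

In addition, $K_m^*$ is decomposable if and only if $m\notin\{4,6\}$ [3, 8]. The introductions of [5, 6] state the negative result for $H=K_2^*$ for every $G$ of even order. It is proved there only for $G=\vec C_n$, and the example $K_8^*\wr K_2^*=K_{16}^*$ shows that it does not hold in general.

These results leave four families open:

1. $G=\vec C_n$, with $n$ and $m$ even, $c$ odd and $3\le c\le m-3$;
2. $G=\vec C_2$ and $H=\vec C_m$, with $m\ge6$ even;
3. $H=\vec C_3$, with $n$ even and $d\ge2$;
4. $H=K_2^*$, with $d\ge2$.

We settle all four.

**Main Theorem.** *Let $G$ and $H$ be decomposable digraphs. Then $G\wr H$ is decomposable if and only if none of the following holds:*

- *(i) $G$ is a directed cycle and $H=K_2^*$;*
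- *(ii) $G$ is a directed cycle of even length and $H=\vec C_3$;*
- *(iii) $(G,H)$ is $(K_2^*,K_3^*)$ or $(K_3^*,K_2^*)$, so that $G\wr H=K_6^*$;*
- *(iv) $(G,H)=(C_4^*,K_2^*)$.*

Exception (iv) is new. Section 2 settles families 1 and 2, by an argument that also gives a short proof of Theorem C. Section 3 settles family 3, and Sections 4–6 settle family 4.

**Terminology.** The set $\{x\}\times V(H)$ is the *fibre* over $x$, and $(x,i)$ has *level* $i$. Arcs inside a fibre are *horizontal*. The other arcs are *lifts* of arcs of $G$. The copy of $H$ in each fibre may be relabelled independently without changing the product up to isomorphism.

We write $+$ for arc-disjoint union, and $X[u,v]$ for the path from $u$ to $v$ in a cycle $X$. Permutations are composed from left to right, and fixed points count as cycles. We also use the following elementary fact.

> (F) Two arc-disjoint Hamilton cycles on three or four vertices are reverses of each other.

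## 2. Even cycles and Latin squares

Let $M=\{1,\dots,m\}$. Permutations $\lambda_1,\dots,\lambda_m$ of $M$ form a *Latin family* if $x^{\lambda_1},\dots,x^{\lambda_m}$ are distinct for each $x$. Latin families correspond to Latin squares: $x^{\lambda_k}$ is the column in which row $x$ contains the symbol $k$.

Fix a *root* $r\in M$. If $\pi$ does not fix $r$, let $\hat\pi$ be the permutation of $M\setminus\{r\}$ obtained by deleting $r$ from its cycle. This operation commutes with inversion. The next lemma is the reduction used in [6, 7].

**Lemma 2.1.** *Let $K\subseteq M$ have size $c$, and let $(\pi_{i,k})_{k\in M}$ be a Latin family for each $i\in\mathbb Z_n$. Suppose that:*

- *for $k\notin K$, the product $\pi_{0,k}\cdots\pi_{n-1,k}$ is an $m$-cycle;*
- *for $k\in K$, no $\pi_{i,k}$ fixes $r$, and $\hat\pi_{0,k}\cdots\hat\pi_{n-1,k}$ is an $(m-1)$-cycle.*

*Then $\vec C_n\wr H$ is decomposable.*

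*Proof.* Let $F_k$ consist of the arcs $(i,x)\to(i+1,x^{\pi_{i,k}})$. These sets partition the non-horizontal arcs, and $F_k$ is a Hamilton cycle for $k\notin K$.

Index the Hamilton cycles of $H$ by $K$. Label fibre $i+1$ so that its $k$th cycle contains the arc from $r$ to $r^{\pi_{i,k}}$, for every $k\in K$. This is possible because these $c$ heads are distinct and differ from $r$.

Fix $k\in K$ and delete this arc from the $k$th cycle of each fibre. The resulting paths, joined by the arcs of $F_k$ leaving the roots, form a Hamilton cycle. The deleted arcs and the other arcs of $F_k$ form a spanning union of disjoint cycles, which carries the non-roots of fibre $i$ to those of fibre $i+1$ by $\hat\pi_{i,k}$. So they also form a Hamilton cycle. ∎

**Lemma 2.2.** *Suppose that $\sigma\tau$ has exactly two cycles, one containing $r$ and the other containing $r^{\sigma^{-1}}$. Then neither $\sigma$ nor $\tau$ fixes $r$, and $\hat\sigma\hat\tau$ is an $(m-1)$-cycle.*

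*Proof.* Take two copies of $M$. Draw $\sigma$ from the first to the second, and $\tau$ from the second to the first. This digraph has two cycles, and they separate the two copies of $r$. In particular, neither permutation fixes $r$. Exchanging the heads of the arcs leaving the two roots merges the cycles. Suppressing the roots then gives the corresponding digraph for $\hat\sigma$ and $\hat\tau$. ∎

**Proposition 2.3.** *Let $n$ be even. Then $\vec C_n\wr H$ is decomposable if $2\le c\le m-2$, or if $c=1$ and $m\ge6$. Also $\vec C_n\wr\overline K_m$ is decomposable for all $m\ge2$.*

*Proof.* We find a Latin family $(\lambda_k)$, permutations $\delta_k$ with $\delta_k^2=1$, an $m$-cycle $\theta$, and a set $K$ of size $c$ such that:

- $(\delta_k\lambda_k)$ is a Latin family;
- $\delta_k\theta$ is an $m$-cycle for $k\notin K$;
- for $k\in K$, the permutation $\delta_k\theta$ has exactly two cycles, and they separate $r$ from $r^{\lambda_k^{-1}}$.

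By Lemma 2.2, the $n$-term sequences
$$\lambda_k,\ \lambda_k^{-1},\ \dots,\ \lambda_k,\ \lambda_k^{-1},\ \lambda_k,\ \lambda_k^{-1}\delta_k\theta$$
then satisfy Lemma 2.1. For $\overline K_m$, take $K=\emptyset$ and every $\delta_k=1$. In the other cases we use M. Hall's theorem [4] that every Latin rectangle extends to a Latin square, together with row-cycle switches (see [9]).

*Case $2\le c\le m-2$.* Let the first row be $1,\dots,m$. Form the second row by cyclically shifting the first $m-c$ entries and, separately, the last $c$ entries. Extend these rows to a Latin square, and let $(\lambda_k)$ be its family. Exchanging rows 1 and 2 in the last $c$ columns gives another Latin square. So we may take $\delta_k=(1\,2)$ for $k\in K=\{m-c+1,\dots,m\}$, and $\delta_k=1$ otherwise.

Let $\theta=(m\ \cdots\ 2\ 1)$ and $r=1$. Then $(1\,2)\theta$ has two cycles, one of which is the fixed point $1$. For $k\in K$ we have $1^{\lambda_k}=k\ne1$, as required.

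*Case $c=1$, $m\ge6$.* Extend the following Latin rectangle, whose last displayed column describes column $j$ for $6\le j\le m$:
$$\begin{array}{ccccc|c}
1&2&3&4&5&j\\
2&3&1&m&4&j-1\\
m&m-1&m-2&1&2&j-3\\
3&m&m-1&2&1&j-2
\end{array}$$
Exchange rows 1 and 2 in columns 1–3, and rows 3 and 4 in columns 4–5. The result is again a Latin square. So we may take $\delta_1=\delta_2=(1\,2)(3\,4)$, $\delta_3=(1\,2)$, and $\delta_k=1$ otherwise. With $\theta=(1\,3\,2\,4\,5\cdots m)$ we get
$$\delta_1\theta=(1\,4\,2\,3\,5\cdots m),\qquad \delta_3\theta=(2\,3)(1\,4\,5\cdots m).$$
Take $K=\{3\}$ and $r=3$. Then $r^{\lambda_3^{-1}}=1$, as required. ∎

**Corollary 2.4** (cf. [7]). *Let $n$ be even, and let $G'$ be the union of some of the $d$ cycles of $G$. If $G'\wr H$ is decomposable, so is $G\wr H$.*

*Proof.* The remaining arcs form spanning copies of $\vec C_n\wr\overline K_m$. ∎

## 3. The case $H=\vec C_3$

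**Proposition 3.1.** *If $A$ and $B$ are arc-disjoint Hamilton cycles on an even number $n$ of vertices, then $(A+B)\wr\vec C_3$ is decomposable.*

*Proof.* Choose non-adjacent vertices $u,v$. They exist by counting neighbours if $n\ge6$, and by (F) if $n=4$. Let $w$ be a third vertex.

Colour the lifts of each arc with the colours $p,q,s,a,b,z$ using the $3\times3$ arrays below. Slashes separate rows. The entry in row $i$ and column $j$, where $i,j\in\{0,1,2\}$, colours the lift from level $i$ to level $j$.

| Arc | in $A$ | in $B$ |
|---|---|---|
| entering $u$ | `pqs/spa/qsb` | `baz/zbq/azp` |
| leaving $u$ | `qps/psq/sab` | `bza/abz/zqp` |
| entering $v$ | `pqs/sap/qsb` | `zba/bzq/apz` |
| leaving $v$ | `qps/saq/psb` | `zba/bzp/aqz` |
| any other (*ordinary*) | `spq/pas/qsb` | `zba/bqz/azp` |

Comparing row sets with column sets shows that each colour enters and leaves each vertex of the product exactly once. It also shows that each colour leaves over the same cycle, $A$ or $B$, over which it entered. The colours permute the levels as follows.

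- Over an ordinary arc of $A$, and also over the two-arc path of $A$ through $u$, the colours $p,q,s$ act as $(0\,1),(0\,2),(1\,2)$. Over the two-arc path of $A$ through $v$, they act as $(0\,1),(0\,2),(0\,1\,2)$. In each case $a$ and $b$ keep their levels.
- Over an ordinary arc of $B$, the colours $a,b,z$ act as $(0\,2),(0\,1),(1\,2)$, while $p$ and $q$ keep their levels. Over the two-arc paths of $B$ through $u$ and $v$, every colour acts trivially.

Each of $A,B$ has $n-4$ ordinary arcs, an even number. So the return permutation on the fibre over $w$ is the identity for each of $p,q,a,b,z$, and is odd for $s$.

Now shift the columns of both arrays entering $w$ cyclically by one place. This multiplies every return permutation by a 3-cycle. Thus $p,q,a,b,z$ become Hamilton cycles, and $s$ consists of exactly two cycles.

It remains to combine $s$ with the horizontal arcs. Choose a root in each fibre so that no arc of colour $s$ joins two roots. This can be done greedily along $A$, since at most two of the three levels are ever forbidden. Orient the triangle in each fibre so that its root points to the head of the $s$-arc leaving the preceding root.

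The exchange in the proof of Lemma 2.1 now gives one Hamilton cycle and a spanning union $F$ of disjoint cycles. We obtain $F$ from $s$ by cyclically permuting the heads of $n$ arcs. As $n$ is even, $F$ has an odd number of cycles. But $F$ has only two arcs between consecutive fibres and no cycle inside a fibre, so it has at most two cycles. Hence $F$ is a Hamilton cycle. ∎

## 4. The case $H=K_2^*$ with two Hamilton cycles

Levels now lie in $\mathbb Z_2$. As in the theory of voltage graphs, a lift has *voltage* $0$ if it preserves the level, and voltage $1$ otherwise. Suppose that over each arc of a Hamilton cycle of $G$ we choose a voltage and take both lifts with that voltage. These lifts form a Hamilton cycle of the product exactly when the chosen voltages have odd sum.

Let $A,B$ be Hamilton cycles on the same vertex set. In the following definition and lemma, and in the four small examples after them, an arc common to $A$ and $B$ is treated as two parallel arcs.

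A *frame* is a set of four arc-disjoint Hamilton cycles of $(A+B)\wr K_2^*$ that together use:

- all horizontal arcs and all lifts of arcs of $A$;
- exactly two lifts of each arc of $B$, which have equal voltage and lie in different cycles.

The *parity* of a frame is the sum modulo 2 of these voltages, one for each arc of $B$. The unused lifts have the opposite voltages. So a frame on $n$ vertices with parity $n+1$ extends to a Hamilton decomposition.

An arc of $A$ is *rainbow* if its four lifts lie in four different cycles of the frame.

**Lemma 4.1.** *Insert a new vertex $z$ into a rainbow arc $xy$ of $A$ and into any arc of $B$. Then the frame extends to a frame of the same parity in which $xz$ and $zy$ are rainbow. Nothing changes over the other arcs.*

*Proof.* Number the cycles so that 1 and 2 use the subdivided arc of $B$. Route cycle 1 through $(z,0)$ over $A$ and through $(z,1)$ over $B$. Route cycle 2 in the opposite way. Cycles 3 and 4 pass through the new fibre over $A$, using its two horizontal arcs. The condition on $B$ and the parity are preserved.

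Pair the four cycles according to the level at which they enter the new fibre over $A$, and again according to the level at which they leave it over $A$. Put $\sigma=\{13,24\}$ and $\sigma'=\{14,23\}$. The two ways to assign the horizontal arcs give the pairings $(\sigma,\sigma')$ and $(\sigma',\sigma)$.

Let $\pi,\pi'$ be the pairings at the tail and head of the old arc $xy$. They differ because $xy$ was rainbow. Both new arcs are rainbow provided that the entering pairing differs from $\pi$ and the leaving pairing differs from $\pi'$. If both assignments failed, then $\pi=\pi'$. ∎

Here are four small frames. Lower case denotes level 0 and upper case level 1. Each line is a cyclic word. A slash marks a step over $B$, and every other step between fibres is over $A$.

```
I.  A=(u v w), B=(u v w)          II. A=(u v w z), B=(u z v w)
    rainbow: wu; parity 0             rainbow: wz, zu; parity 1

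    u v w U V / W /                   u / Z / V / W / U v w z
    u / V w / U v W                   U V w / u v W z Z
    U u V v / w W                     u U / z / v V W w Z
    u U / v V W w                     U u V v / w W Z z

III. A=(u v x y), B=(v u y x)     IV. A=(u v w t s), B=(w v t u s)
    rainbow: vx, yu; parity 0         rainbow: wt, ts, su; parity 1

    u U V v x X Y y                   U v W w t / u V / T s S
    U v / u V X y / x Y               U u v w / V W t T S s
    u v X x / V / U / y Y             u / S / w W T / U V v / t s
    x y U u / Y / X / v V             u U / s / W / v V w T t S
```

Say that $(A,B)$ *contains* one of these patterns if some vertices occur on $A$ and $B$ in the stated cyclic orders, and the two non-rainbow $A$-arcs of the pattern are actual arcs of $A$. All other vertices can then be inserted by Lemma 4.1. Hence $(A+B)\wr K_2^*$ is decomposable if $n$ is odd and $(A,B)$ contains I or III, or if $n$ is even and $(A,B)$ contains II or IV.

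One family needs a separate construction.

**Lemma 4.2.** *If $n\ge6$ is even, then $C_n^*\wr K_2^*$ is decomposable.*

*Proof.* Divide the cycle into three intervals of positive even size. Number the vertices of an interval $1,\dots,k$, and write $i,i'$ for the two vertices over $i$. Over each interval take the paths
$$\begin{aligned}
P_1&=(1,2,1',2'),(3,4,3',4'),\dots,(k-1,k,(k-1)',k'),\\
P_2&=1,1',(2,3,2',3'),\dots,(k-2,k-1,(k-2)',(k-1)'),k,k',\\
P_3&=1',1,2',2,\dots,k',k,\\
Q&=k',(k-1,(k-1)'),\dots,(2,2'),1.
\end{aligned}$$
The parentheses only group terms. For $k=2$, read $P_2=1,1',2,2'$ and $Q=2',1$.

Let $x$ be the last vertex of an interval and $y$ the first vertex of the next. Join $P_1$ to the next $P_2$ by $x'y$, join $P_2$ to the next $P_3$ by $x'y'$, and join $P_3$ to the next $P_1$ by $xy$. As there are three intervals, this gives three Hamilton cycles. Joining the paths $Q$ by the paths $y,x,y',x'$ gives a fourth.

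The unused arcs lie over the reverse cycle. They have voltage 0 inside the intervals and voltage 1 at the three junctions, so they form a fifth Hamilton cycle. ∎

**Proposition 4.3.** *If $A$ and $B$ are arc-disjoint Hamilton cycles on $n\ge5$ vertices, then $(A+B)\wr K_2^*$ is decomposable.*

*Proof.* We also regard $A$ and $B$ as cyclic permutations. A *triple* is a path $u\to v\to w$ in $A$. Its cyclic order on $B$ is either $(u\,v\,w)$ or $(w\,v\,u)$.

If some triple has the first order, then $(A,B)$ contains I. It also contains II, with $z$ the $B$-successor of $u$, since $uv$ is not an arc of $B$. We may therefore assume that every triple has the second order. For a triple $u,v,w$, let $R_1,R_2,R_3$ be the interiors of $B[v,u]$, $B[w,v]$, $B[u,w]$ respectively.

*Suppose $n$ is odd.* Assume first that some triple has a vertex $s\in R_3$. Let $s^-\to s\to s^+$ be the triple centred at $s$. The paths $B[s^+,s]$ and $B[s,s^-]$ meet only in $s$, so one of them avoids $v$. If $B[s^+,s]$ avoids $v$, it is disjoint from $B[w,v]$. If $B[s,s^-]$ avoids $v$, it is disjoint from $B[v,u]$. Either pair of disjoint paths gives pattern III.

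Otherwise $R_3$ is always empty, so $B=A^2$. As $n\ge5$, the pair $(B,A)$ then contains I.

*Suppose $n$ is even.* Assume first that some triple has $R_3\ne\emptyset$ and $R_1\cup R_2\ne\emptyset$. Reversing all arcs preserves decomposability and interchanges $R_1$ and $R_2$, so assume $R_1\ne\emptyset$. Let $y$ be the $A$-predecessor of $u$. The triple $y,u,v$ has order $(v\,u\,y)$ on $B$, so $y\in R_2\cup R_3$.

If $y\in R_3$, we obtain IV with $s=y$ and any $t\in R_1$. If $y\in R_2$, take any $s\in R_3$. The reversed cycles have the orders $(w\,v\,u\,y\,s)$ and $(u\,v\,y\,w\,s)$, so they contain IV.

In the remaining case, every triple has either $R_3=\emptyset$ or $R_1=R_2=\emptyset$. Suppose $u,v,w$ is of the second kind. Then $vu$ is an arc of $B$, so the next triple $v,w,x$ is not of the first kind, because $x\ne u$. Hence all triples are of the same kind, and $B=A^2$ or $B=A^{-1}$. The former is not a Hamilton cycle for even $n$. The latter is covered by Lemma 4.2. ∎

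## 5. The case $H=K_2^*$ with $n$ odd

Corollary 2.4 is unavailable for odd $n$, so we treat all $d$ cycles together. Let $V=V(G)$, and let $[\,\cdot\,]$ denote the indicator of a statement. Equations involving voltages are modulo 2.

### 5.1 Tours and their lifts

A *tour based on* a Hamilton cycle $X$ is a closed walk obtained from $X$ by one or both of the following operations:

- replace one arc by a path $P$ with the same initial and terminal vertices;
- splice in a cycle $Z$ at a vertex $s\in V(Z)$.

Here $P$ and $Z$ must be arc-disjoint from $X$ and vertex-disjoint from each other. The tour visits the interior vertices of $P$ and the vertices of $Z$ twice, and all other vertices once. Its *switch set* is
$$S=\bigl(V\setminus(V(P)\cup V(Z))\bigr)\cup\{s\},$$
where the terms belonging to an unused operation are omitted.

Lift a tour $T$ as follows. Enter a fibre at level 0 along arcs of $X$, and at level 1 along other arcs. At a vertex visited only once, traverse a horizontal arc before leaving. This gives a Hamilton cycle of $G\wr K_2^*$ in which the lift of an arc $xy$ has voltage $[x\in S]$.

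Given $f:V\to\mathbb Z_2$, interchange the levels in every fibre where $f=1$. We obtain a Hamilton cycle $T(f)$ with voltages
$$\alpha(xy)=[x\in S]+f(x)+f(y).$$
Together, $T(f)$ and $T(f+1)$ use both lifts of voltage $\alpha(xy)$ over each arc $xy$ of $T$. They also use both horizontal arcs over each vertex that $T$ visits once.

**Lemma 5.1.** *Let $n$ be odd and $d\ge3$. Write $G=X_1+\dots+X_d$, and put $A=X_1$, $B=X_{d-1}$, $C=X_d$. Let $T_0$ be a tour based on $A$, and $T_{d-1}$ a tour based on $C$. For $1\le i\le d-2$, let $T_i$ be $X_i$ with $X_{i+1}$ spliced in at a vertex $s_i$. Let $\Omega$ be an independent set containing none of $s_1,\dots,s_{d-2}$. Suppose that:*

- *(a) each arc of $C$ lies in exactly one tour, and every other arc lies in exactly two;*
- *(b) for each vertex, exactly one tour visits it only once;*
- *(c) $T_0$ passes through each vertex of $\Omega$ once along $A$ and once along $B$.*

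*Suppose also that there are functions $f_i$ such that the voltages $\alpha_i$ of $T_i(f_i)$ satisfy:*

- *(1) $\alpha_i(e)+\alpha_j(e)=1$ whenever $e$ lies in two tours $T_i,T_j$ and has no end in $\Omega$;*
- *(2) the voltages of the arcs of $C$ sum to $0$.*

*Then $G\wr K_2^*$ is decomposable.*

*Proof.* Take the $2d$ Hamilton cycles $T_i(f_i)$ and $T_i(f_i+1)$, with one modification. On $\Omega$, reset both functions to 0 if $1\le i\le d-2$, and reset both to 1 if $i=0$.

By (b) and (c), every horizontal arc is used once. By (1), so is every lift of an arc that lies outside $C$ and avoids $\Omega$.

Let $\omega\in\Omega$. For $1\le i\le d-2$, both lifts of $T_i$ pass through $\omega$ at level 0 along $X_i$ and at level 1 along $X_{i+1}$. Both lifts of $T_0$ pass at level 0 along $B$ and at level 1 along $A$. Thus two tours sharing an arc at $\omega$ use different levels at $\omega$. The other end of that arc is outside $\Omega$, so there the two lifts of each tour use different levels. Hence each of the four lifts of the arc is used once.

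The arcs of $C$ at $\Omega$ lie in $T_{d-1}$, which was not modified. So the unused arcs are two lifts of equal voltage over each arc of $C$. By (2), these voltages sum to $n$, which is odd. They form the last Hamilton cycle. ∎

Write $S_i$ for the switch set of $T_i$, and put $g_i=f_{i-1}+f_i$ for $1\le i\le d-1$. These functions can be chosen independently. For an arc $xy$ common to $T_{i-1}$ and $T_i$ and avoiding $\Omega$, condition (1) reads
$$g_i(x)+g_i(y)=1+[x\in S_{i-1}]+[x\in S_i].\tag{$E_i$}$$
Such equations can always be solved on a forest. On a graph with one cycle, they can be solved exactly when the right sides sum to zero around that cycle.

### 5.2 Choosing the tours

**Proposition 5.2.** *If $n\ge5$ is odd and $d\ge2$, then $G\wr K_2^*$ is decomposable.*

*Proof.* We use induction on $d$. Proposition 4.3 covers $d=2$, so let $d\ge3$.

Fix a cycle $B$ of the decomposition. Since $n$ is odd, one of the two $B$-paths between any two vertices has even length. Choose a shortest path $J=B[p,q]$ of positive even length $\ell$ whose ends are joined by an arc outside $B$. Number its vertices $p=0,1,\dots,\ell=q$. By minimality:

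> $(*)$ An arc of $G$ joining two vertices of $J$ of equal parity has ends $p$ and $q$.

In particular, the odd vertices of $J$ form an independent set.

If $pq$ is an arc of $G$, put $e=pq$ and call this the *forward* case. Otherwise put $e=qp$ and call this the *backward* case. Choose a cycle $X\ne B$ of the decomposition that does not contain $e$. Say that $X$ *follows* $J$ if $X[p,q]$ and $J$ have the same vertex set. When this happens, every arc of $X[p,q]$ joins an odd vertex to an even vertex, by $(*)$.

**Case 1: $d\ge4$ and $X$ follows $J$.** By induction, it suffices to decompose $(B+X)\wr\overline K_2$.

For $(i,j)\in\mathbb Z_2^2$, define $\lambda$ on $V(J)$ to be $j$ at $q$, to be $i$ at the other even vertices, and to be $i+j$ at the odd vertices. Lift $J$ through the vertices $(v,\lambda(v))$, and lift $X[p,q]$ through the vertices $(v,\lambda(v)+1)$. These two paths partition the vertices over $J$, and each changes the level by $i+j$. The four choices of $(i,j)$ use every lift of every arc of $J+X[p,q]$ once.

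Both $B[q,p]$ and $X[q,p]$ have interior $V\setminus V(J)$ and odd length. Over each of them, the lifts of voltage 0 form a pair of paths with net level change 0. The lifts of voltage 1 form a pair with net level change 1. Match these four pairs with the preceding four so that each total level change is 1. This gives four Hamilton cycles, as required.

**The construction for Cases 2 and 3.** Let $\Omega=\{1,3,\dots,\ell-1\}$. Number the cycles so that $B=X_{d-1}$, with $e\in A=X_1$ in the forward case and $e\in C=X_d$ in the backward case. Define the end tours as follows.

- *Forward.* $T_0$ is $A$ with $e$ replaced by $J$. The tour $T_{d-1}$ is $C$ with the cycle $Z=B[q,p]+e$ spliced in at $p$.
- *Backward.* $T_0$ is $A$ with the cycle $J+e$ spliced in at $p$. The tour $T_{d-1}$ is $C$ with $e$ replaced by $B[q,p]$.

Conditions (a)–(c) hold, and every arc of $J$ meets $\Omega$. So, apart from the arc $e$, condition (1) consists of the equations $(E_i)$ on $X_i-\Omega$, for $1\le i\le d-1$. These graphs are forests, so the equations are solvable for any choice of the vertices $s_i\notin\Omega$.

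Put $\Delta_i=g_i(p)+g_i(q)$. In the forward case, (2) holds automatically, since the voltage sum is $|S_{d-1}|=\ell$. What remains is (1) for $e$, which lies in $T_1$ and $T_{d-1}$:
$$\Delta_2+\dots+\Delta_{d-1}=1+[p\in S_1]+[p\in S_{d-1}].\tag{3}$$
In the backward case, what remains is (2). Since $e$ lies in $T_0$ and the rest of $C$ lies in $T_{d-1}$, it reads
$$\Delta_1+\dots+\Delta_{d-1}=[q\in S_0]+|S_{d-1}\setminus\{q\}|.\tag{4}$$

**Case 2: $d=3$, forward.** Take $s_1=p$. Together with (3), the equations for $g_2$ are the equations $(E_2)$ on the cycle $Z$. This cycle has even length $n-\ell+1$ and meets each of $S_1,S_2$ once. So the equations are solvable.

**Case 3: $X$ does not follow $J$, and Case 2 does not apply.** We can number the cycles so that $X=X_{d-2}$. Put $s=s_{d-2}$, and fix all choices other than $s$, $g_{d-2}$ and $g_{d-1}$. The vertex $s$ occurs only in $(E_{d-2})$ and $(E_{d-1})$. Equation (3) or (4) prescribes a value of $\Delta_{d-2}+\Delta_{d-1}$ that does not depend on $s$. We show that both values can be attained.

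If both $X[p,q]$ and $X[q,p]$ meet $\Omega$, then $p$ and $q$ lie in different components of $X-\Omega$. Adding 1 to $g_{d-2}$ on the component of $p$ changes the value.

Otherwise one of these two paths avoids $\Omega$. Sum $(E_{d-2})$ along that path, and sum $(E_{d-1})$ along $B[q,p]$. The tails of the arcs of $X[p,q]$ and of $X[q,p]$ form complementary sets, and the same holds for $B$. Hence
$$\Delta_{d-2}+\Delta_{d-1}=\kappa+[s\in V(X[p,q])\setminus\{q\}]+[s\in V(J)\setminus\{q\}],$$
where $\kappa$ does not depend on $s$. The choice $s=p$ gives $\kappa$. Any $s\notin\Omega$ lying on exactly one of $X[p,q]$ and $J$ gives $\kappa+1$.

Suppose there is no such $s$. The path $X[p,q]$ contains all or none of $\Omega$, so its vertex set is $V(J)$ or $V(J)\setminus\Omega$. The first possibility is excluded by assumption. In the second, $(*)$ forces its first arc to be $pq$. Then $e=pq$ lies in $X$, a contradiction.

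**Case 4: $d=3$, backward, and $X$ follows $J$.** Here $X=A$ and $e\in C$. Let $x\to1$ be the arc of $A$ entering vertex 1. It lies in $A[p,q]$ and is not an arc of $B$, so $x$ is even and $2\le x\le\ell-2$. Thus $Y=(1,2,\dots,x)$ is a cycle of even length. Define new tours:

- $T_0$ is $A$ with the arc $x\to1$ replaced by the path $x,x+1,\dots,\ell,0,1$.
- $T_1$ is $A$ with $B$ spliced in at a vertex $s_1\in\{1,x\}$.
- $T_2$ is $C$ with $e$ replaced by $B[q,p]$, and with $Y$ spliced in at $1$.

Take $\Omega=\{x+1,x+3,\dots,\ell-1\}$. Conditions (a)–(c) hold, and $T_0,T_2$ have no common arc.

The arcs common to $T_1$ and $T_2$ form the path $B[q,p]$ and the disjoint cycle $Y$. This cycle has even length and meets each of $S_1,S_2$ once. So $(E_2)$ is solvable.

The arcs common to $T_0$ and $T_1$ form the Hamilton path $A[1,x]$ together with the arc $0\to1$. The only cycle in this graph contains $1$ but not $x$. Moving $s_1$ from $x$ to $1$ therefore changes the sum of the right sides around it. So one of the two choices makes $(E_1)$ solvable.

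Finally, (2) is again equation (4). Its right side is zero, because $q\notin S_0$ and $S_2=\{1,x+1,\dots,\ell-1\}$ has even size $\ell-x$. The interior of $A[q,p]$ is $V\setminus V(J)$, which is contained in $S_0$. Summing $(E_1)$ along $A[q,p]$ and $(E_2)$ along $B[q,p]$ gives
$$\Delta_1=(n-\ell)+(n-\ell-1)=1,\qquad \Delta_2=n-\ell=1.$$
So (4) holds.

The four cases are exhaustive, and Lemma 5.1 completes the proof in Cases 2–4. ∎

## 6. A new exception

**Proposition 6.1.** *The digraph $C_4^*\wr K_2^*$ is not decomposable.*

*Proof.* This digraph has two *sides* of four vertices each. Each side induces two disjoint 2-cycles, and all *crossing* arcs between the sides are present. A Hamilton cycle uses the same number of horizontal arcs on each side, and this number is at most two. In a decomposition into five cycles, these numbers are therefore $(1,1,1,1,0)$, $(2,2,0,0,0)$ or $(2,1,1,0,0)$.

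A Hamilton cycle without horizontal arcs consists of two permutations, one in each direction, whose product is a 4-cycle. These permutations have opposite signs.

**Type $(1,1,1,1,0)$.** Colour the cycles $1,2,3,4,0$ in this order. In each direction, record the colours of the crossing arcs in a $4\times4$ array. Label a row by the colour of the horizontal arc leaving its vertex, and a column by the colour of the horizontal arc entering its vertex. Row $i$ and column $i$ then contain every colour except $i$.

In the first array, colour $k\ne0$ gives a permutation $\mu_k$ of $\{1,2,3,4\}\setminus\{k\}$, and colour 0 gives a permutation $\mu_0$ of $\{1,2,3,4\}$. Define $\nu_k$ likewise for the second array. Passing through a side takes column labels to row labels by a transposition for $k\ne0$, and by a double transposition for $k=0$. Since the five cycles are Hamiltonian,
$$\operatorname{sgn}\mu_k=\operatorname{sgn}\nu_k\quad(k\ne0),\qquad \operatorname{sgn}\mu_0=-\operatorname{sgn}\nu_0.$$
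Assume that $\mu_0$ is odd. A nonzero colour occurs 0, 1 or 3 times on the diagonal, according as its permutation is a 3-cycle, a transposition or the identity.

Neither array can have two nonzero colours that are 3-cycles while the other three permutations are their own inverses. Indeed, the cells of those two colours would form a symmetric set. The two 3-cycles would then be mutually inverse, although they act on different sets.

This observation rules out $\mu_0$ being a transposition, since the diagonal would then have entries $0,0,k,l$ with $k\ne l$. So $\mu_0$ is a 4-cycle. Its cells do not form a symmetric set, so the other four permutations are not all transpositions. The first diagonal thus has entries $k,k,k,l$.

By the sign conditions, exactly one nonzero colour occurs once on the second diagonal. Colour 0 cannot occur there exactly three times, so this diagonal has entries $k',k',k',l$ with $k'\ne0$. Then $\nu_0$ is even and has no fixed point, so it is a double transposition. This contradicts the observation.

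For the other two types, label each side $1,2,3,4$ so that a cycle $a$ uses the horizontal arcs $12$ and $34$. Its crossing arcs are $\{21,43\}$ in one direction, called I, and $\{23,41\}$ in the other, called II.

**Type $(2,2,0,0,0)$.** The cycle $b$ with horizontal arcs $21,43$ also uses different matchings in the two directions. So the permutations formed by $a$ and $b$ together in the two directions have equal signs. Each of the other three cycles has opposite signs in the two directions. The product of all eight signs is therefore $-1$.

On the other hand, the product of the signs in a Latin family of order 4 is $+1$. It is unchanged by permuting rows, columns or symbols, and it equals $+1$ for the tables of $\mathbb Z_4$ and $\mathbb Z_2^2$, which represent the two isotopy classes. This is a contradiction.

**Type $(2,1,1,0,0)$.** Choose the labels so that a cycle $b$ uses $21$ on both sides, and a cycle $c$ uses $43$ on both sides. After its horizontal arcs are contracted, each of $b,c$ gives a permutation of three points in each direction. The product of its two permutations must be a 3-cycle, so they have equal signs. The possible sets of crossing arcs are listed below. Rows 5 and 6 are available only in direction II.

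| $i$ | $b_i$ | $c_i$ | sign |
|---|---|---|---|
| 1 | 12, 33, 44 | 12, 24, 31 | + |
| 2 | 34, 42, 13 | 34, 11, 22 | + |
| 3 | 14, 42, 33 | 14, 31, 22 | − |
| 4 | 32, 13, 44 | 32, 24, 11 | − |
| 5 | 12, 34, 43 | 12, 34, 21 | − |
| 6 | 14, 32, 43 | 14, 32, 21 | + |

In each direction, the remaining arcs form a 2-regular bipartite graph. If it is two 4-cycles, it splits only into permutations of equal sign. If it is an 8-cycle, it splits uniquely, into permutations of opposite signs. So it must have the same shape in both directions.

Suppose $b$ and $c$ have equal signs. The disjoint pairs $(b_i,c_j)$ have $\{i,j\}=\{1,2\}$ or $\{3,4\}$, or, in direction II only, $\{1,6\}$, $\{2,6\}$, $\{3,5\}$ or $\{4,5\}$. By inspection, the remainder is always two 4-cycles in direction I and always an 8-cycle in direction II. This is impossible.

So the signs differ. Using the symmetry $(1\,3)(2\,4)$, assume that $b$ is even and $c$ is odd. The disjoint pairs are $(b_6,c_5)$ and the four pairs below. Each of these four leaves an 8-cycle, which splits into the permutations shown.

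| Pair | Direction I | Direction II |
|---|---|---|
| $(b_1,c_3)$ | (234), (1324) | (243), (1342) |
| $(b_1,c_4)$ | (134), (1423) | (143), (1342) |
| $(b_2,c_3)$ | (124), (23) | (243), (12) |
| $(b_2,c_4)$ | (123), (14) | (143), (12) |

The pair $(b_6,c_5)$ occurs only in direction II and leaves two 4-cycles, so it is excluded.

If $b_2$ is used in direction I, then $(124)$ or $(123)$ must be followed by $(1342)$ or $(12)$. Each such product fixes 1. So $b_1$ is used in direction I. It is the identity on three points, which forces $b_2$ in direction II. The two transpositions used by $c$ must differ. One of the remaining cycles therefore has return permutation $(1324)(143)$ or $(1423)(243)$. The first fixes 1 and the second interchanges 1 and 3, so neither is a 4-cycle. ∎

## 7. Proof of the Main Theorem

The products in (i) and (ii) are not decomposable by Theorems A and B. Those in (iii) are not decomposable by [3], and the one in (iv) is not decomposable by Proposition 6.1. Now assume that none of (i)–(iv) holds.

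If $m\ge3$ and $n$ is odd, apply Theorem A.

Let $m\ge3$ and let $n$ be even. Theorem B covers $c=m-1$, and also $c=1$ with $m\in\{4,5\}$. Proposition 2.3 and Corollary 2.4 cover $2\le c\le m-2$, and also $c=1$ with $m\ge6$. This leaves $H=\vec C_3$. In that case $d\ge2$, so Proposition 3.1 and Corollary 2.4 apply.

Finally, let $m=2$. Then $H=K_2^*$ and $d\ge2$. By (F), the only possibilities with $n\le4$ are $G=K_3^*$ and $G=C_4^*$, which are excluded. For even $n\ge6$, apply Proposition 4.3 and Corollary 2.4. For odd $n\ge5$, apply Proposition 5.2. ∎
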